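\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Metric Dimension in Graphs\\ without a Large Theta Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{locating set} in a graph is a set of vertices such that no two vertices have the same distances to all of its members, and the \emph{metric dimension} is the minimum size of such a set. We show that the metric dimension, and more generally a locating set of minimum cost, can be computed in polynomial time on every class of graphs that excludes some subdivision of $K_{2,t}$ as a minor. One algorithm thus handles the outerplanar graphs and the graphs of bounded cyclomatic number, max leaf number, or tree-depth. It settles the open weighted problem for outerplanar graphs. It also shows that, unless $\mathsf{P}=\mathsf{NP}$, the problem is polynomial on $K_{s,t}$-minor-free graphs exactly when $\min(s,t)\le 2$.
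\end{abstract}

\section{Introduction}

Excluding a planar graph as a minor bounds the treewidth~\cite{RS}, and for a great many $\mathsf{NP}$-hard problems this is enough to give a polynomial-time algorithm~\cite{Courcelle}. These algorithms work because little information can pass through a small separator. Problems that compare distances behave differently. Two vertices on opposite sides of a separator may interact merely because they are equally far from it, and the number of such interactions is not bounded by the size of the separator. A well-studied problem of this kind is the computation of the \emph{metric dimension}~\cite{HM,Slater}.

\begin{definition}
A vertex $s$ of a connected graph \emph{distinguishes} two vertices $a$ and $b$ if $d(s,a)\ne d(s,b)$. A set of vertices distinguishes the pair if one of its members does. A \emph{locating set} is a set that distinguishes every pair of distinct vertices; its members are called \emph{landmarks}. The \emph{metric dimension} is the minimum size of a locating set. In the \emph{weighted} problem each vertex has a nonnegative cost, and we seek a locating set of minimum total cost.
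\end{definition}

Computing the metric dimension is $\mathsf{NP}$-hard on planar graphs~\cite{DPSV}. Bonnet and Purohit~\cite{BP} proved it $\mathsf{W}[1]$-hard when parameterized by treewidth, Li and Pilipczuk~\cite{LP} proved it $\mathsf{NP}$-hard for constant treewidth, and Benoit~\cite{Benoit} recently proved it $\mathsf{NP}$-hard for treewidth two. It remains $\mathsf{NP}$-hard when both the treewidth and the length of isometric cycles are bounded~\cite{COS}.

The sparse graphs on which the problem is known to be easy have been found one class at a time. Beyond trees~\cite{HM,Slater}, there are polynomial algorithms for outerplanar graphs~\cite{DPSV}, and for graphs of bounded cyclomatic number~\cite{ELW}, bounded tree-depth~\cite{Gima}, bounded treewidth and diameter~\cite{Foucaud}, or bounded tree-length and degree~\cite{BFGR}. The algorithm for cyclomatic number allows costs. D\'{\i}az et al.~\cite{DPSV} asked whether the weighted problem is polynomial on outerplanar graphs, and this is still listed as open in~\cite{Benoit}. Eppstein~\cite{Eppstein} gave a fixed-parameter algorithm for the max leaf number, which is the largest $t$ for which the star $K_{1,t}$ is a minor of the graph, and he asked how far beyond this parameter one can go.

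In this paper we replace the excluded star by a much larger graph.

\begin{definition}
For $t\ge 2$, the \emph{theta graph} $\Theta_t$ consists of two vertices joined by $t$ internally disjoint paths, each with $t$ edges.
\end{definition}

We prove that, for every fixed $t$, the weighted metric dimension can be computed in polynomial time on graphs with no $\Theta_t$ minor (Corollary~\ref{cor:theta}). Every subdivision of $K_{2,t}$ is a minor of a theta graph. So the problem can be hard on a minor-closed class only if that class contains arbitrarily many arbitrarily long parallel paths. To our knowledge the result is new even without costs and even for $K_{2,4}$-minor-free graphs. Our main theorem (Theorem~\ref{thm:main}) applies to a still larger family, the \emph{narrow} graphs, which includes every class named in the previous paragraph. The exponent of our running time depends on $t$. Thus we do not supersede the known fixed-parameter bounds, and we do not answer Eppstein's question of fixed-parameter tractability for cyclomatic number. Nor do we cover the chordal graphs of bounded treewidth, for which an algorithm is also known~\cite{BDP}.

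The algorithm is a dynamic program that keeps one cheapest partial solution from each of a polynomial number of classes, in the style of Bui-Xuan, Telle, and Vatshelle~\cite{BTV}. Recording distances to a separator is standard for this problem~\cite{BFGR,Foucaud}. Two further ideas have forerunners in the outerplanar algorithm of D\'{\i}az et al.~\cite{DPSV}: a few extreme landmarks can stand for all those beyond a separator, and a locating set cannot leave two branches at one vertex unobserved. The new ingredient is a bound on the VC-dimension of a set system formed by the partial solutions that can be completed. It counts the states of the dynamic program without describing them, and it needs no structure theorem for the graphs.

\section{Theta minors versus narrow graphs}

Our proofs use only three consequences of excluding a theta graph, and we begin by isolating them. Input graphs are connected, with edges of unit length. A set of vertices is \emph{connected} if it induces a connected subgraph. A set $Y$ \emph{separates} $U$ from $U'$ if every path from $U$ to $U'$ contains a vertex of $Y$; here $Y$ may meet $U$ and $U'$.

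\begin{definition}
A \emph{theta of order $t$} in $G$ consists of two disjoint connected sets, its \emph{poles}, and $t$ internally disjoint paths from one pole to the other. Each path has at least $t$ edges and meets the poles only at its ends. For $t\ge 2$, a graph $G$ is \emph{$t$-narrow} if it has the following properties.
\begin{enumerate}[\quad(N1)]
\item The treewidth of $G$ is at most $t$.
\item Any two connected sets at distance at least $t$ from each other are separated by a set of at most $t$ vertices.
\item There is no theta of order $t$ in which one pole is a single vertex and all $t$ paths are shortest paths of $G$.
\end{enumerate}
\end{definition}

Each of these conditions becomes weaker as $t$ grows. Condition (N2) is similar in spirit to Manning's bottleneck property~\cite{Manning}.

\begin{lemma}
\label{lem:classes}
For each of the following classes there is a $t$ such that all of its graphs are $t$-narrow: the graphs with no $\Theta_k$ minor, for fixed $k$; the graphs of bounded treewidth and bounded diameter; and the graphs of bounded tree-length and bounded degree.
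\end{lemma}

\begin{proof}
Suppose $G$ has no $\Theta_k$ minor. As $\Theta_k$ is planar, $G$ has bounded treewidth~\cite{RS}. A theta of order $k$ would give a $\Theta_k$ minor, so (N3) holds for $t=k$. If two connected sets at distance at least $k$ could not be separated by $k$ vertices, Menger's theorem would give a theta of order $k$ with these sets as poles. So (N2) also holds for $t=k$.

A graph in either of the other two classes has a tree decomposition whose bags have bounded size and bounded diameter in $G$. This gives (N1). Two connected sets that are far enough apart meet no common bag. The bags that meet them then form two disjoint subtrees, so some bag separates the two sets. This gives (N2). Condition (N3) holds once $t$ exceeds the diameter or the maximum degree.
\end{proof}

\begin{example}
Unless $\mathsf{P}=\mathsf{NP}$, neither (N2) nor (N3) can be dropped from our main theorem. The hard instances of Benoit~\cite{Benoit} have treewidth two and bounded degree, so they satisfy (N1) and (N3). The hard instances of Chakraborty, Ordyniak, and Siebertz~\cite{COS} have bounded treewidth and no long isometric cycles. Such graphs have tree decompositions with connected bags of bounded size~\cite{DM}, so they satisfy (N1) and (N2).
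\end{example}

From now on $t$ is fixed, $G$ is a $t$-narrow graph with $n$ vertices, and
\[
\lambda=2t+4 .
\]
For vertices $p$ and $q$ we define the integer-valued function
\[
\psi_{pq}(v)=d(v,p)-d(v,q).
\]
It changes by at most two along an edge. It never increases along a shortest path towards $p$, and it never decreases along a shortest path towards $q$.

\begin{lemma}
\label{lem:levels}
Let $\psi=\psi_{pq}$ and let $\theta$ be an integer. Then $\{v:\psi(v)\le\theta\}$ is separated from $\{v:\psi(v)\ge\theta+\lambda\}$ by a set $Y$ of at most $t$ vertices, all of which satisfy $\theta<\psi(y)<\theta+\lambda$.
\end{lemma}

\begin{proof}
We may assume that both sets are nonempty. Let $L=\{v:\psi(v)\le\theta+2\}$ and $U=\{v:\psi(v)\ge\theta+\lambda-2\}$. The set $L$ is connected, because it contains every shortest path from one of its members to $p$. Similarly $U$ is connected. Their distance is at least $(\lambda-4)/2=t$, so by (N2) some set $Y_0$ of at most $t$ vertices separates them.

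A path between the two sets of the lemma contains a minimal subpath from $L$ to $U$. This subpath meets $Y_0$. All of its vertices have $\theta<\psi<\theta+\lambda$, since $\psi$ changes by at most two along its first and last edges. So we may take $Y$ to consist of the vertices of $Y_0$ in this range.
\end{proof}

\section{Metric dimension}

We now study how the landmarks on one side of a small separator affect the pairs of vertices beyond it and across it.

Throughout, a \emph{bounded} quantity is one that is bounded in terms of $t$ and any other stated parameters, independently of $G$. We often \emph{pass to a subsequence} of a long sequence and renumber its terms. In each such step the length of the subsequence tends to infinity with the length of the original sequence, uniformly in $G$. Besides the pigeonhole principle and Ramsey's theorem, we use two simple facts for this purpose. The first is that a digraph with $m$ vertices and out-degrees at most $k$ has an independent set of size at least $m/(2k+1)$. The second is the following finite form of the star--comb lemma. In a rooted tree, the \emph{root path} of a vertex is the path joining it to the root.

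\begin{lemma}
\label{lem:comb}
For every $k$ there is an $m$ with the following property. Among any $m$ distinct vertices of a rooted tree there is one, with root path $P$, and there are $k$ others whose paths to $P$ are pairwise disjoint outside $P$.
\end{lemma}

\begin{proof}
If some root path contains $k+1$ of the given vertices, we are done. Otherwise the union of their root paths has at least $m/k$ leaves. For large $m$ this union has either a vertex with $k+1$ children or a root path through $k$ branching vertices. Extend the root path of that vertex, or that path, to a leaf, and take one leaf from each of $k$ side branches.
\end{proof}

\subsection{Pairs beyond a separator}

Our first goal is to show that few landmarks are needed to distinguish the pairs on the other side of a separator. The reason is that, with $z$ fixed, one function $\psi_{yz}$ cannot keep rising while another keeps falling.

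\begin{lemma}
\label{lem:antichain}
Let $y,y',z$ be vertices, and let $s_1,\dots,s_m$ be a sequence of vertices on which $\psi_{yz}$ is strictly increasing and $\psi_{y'z}$ is strictly decreasing. Then $m$ is bounded.
\end{lemma}

\begin{proof}
Let $P_i$ be the root path of $s_i$ in a shortest-path tree rooted at $z$. Color a triple $i<j<k$ blue if $P_i\cap P_j\subseteq P_k$, and red otherwise. By Ramsey's theorem it suffices to show that every subsequence of length $k=t+1+\lambda$ has triples of both colors. Renumber such a subsequence as $s_1,\dots,s_k$.

Put $\theta=\psi_{yz}(s_{t+1})$, so that $\psi_{yz}(s_k)\ge\theta+\lambda$. Every vertex of $P_k$, including $z$, has $\psi_{yz}\ge\theta+\lambda$. Each of $P_1,\dots,P_{t+1}$ therefore meets the set $Y$ of Lemma~\ref{lem:levels}, while $P_k$ does not. Two of these $t+1$ paths meet $Y$ in the same vertex, and this gives a red triple.

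The same argument, applied to $\psi_{y'z}$ and the reversed sequence, gives $h<i<j$ with $P_i\cap P_j\not\subseteq P_h$. The sets $P_h\cap P_i$ and $P_i\cap P_j$ are both subpaths of $P_i$ ending at $z$, so one contains the other. Hence $P_h\cap P_i\subseteq P_i\cap P_j$, and this triple is blue.
\end{proof}

\begin{definition}
Pairs $(a_1,b_1),\dots,(a_m,b_m)$ have \emph{private landmarks} $s_1,\dots,s_m$ if $s_j$ distinguishes $a_i$ and $b_i$ exactly when $i=j$.
\end{definition}

\begin{lemma}
\label{lem:beyond}
Suppose that $m$ pairs have private landmarks, and that a set $Y$ of at most $w$ vertices separates these landmarks from all the vertices of the pairs. Then $m$ is bounded in terms of $t$ and $w$.
\end{lemma}

\begin{proof}
Name the vertices of each pair so that $d(s_i,a_i)<d(s_i,b_i)$. Pass to a subsequence in which one vertex $z\in Y$ lies on a shortest path from $s_i$ to $a_i$ for every $i$. Given $i\ne j$, let $y\in Y$ lie on a shortest path from $s_j$ to $b_i$. Then
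\begin{align*}
d(s_i,z)+d(z,a_i)&=d(s_i,a_i)<d(s_i,b_i)\le d(s_i,y)+d(y,b_i),\\
d(s_j,y)+d(y,b_i)&=d(s_j,b_i)=d(s_j,a_i)\le d(s_j,z)+d(z,a_i).
\end{align*}
Adding these gives $\psi_{yz}(s_j)<\psi_{yz}(s_i)$. Thus for every two indices some function $\psi_{yz}$ with $y\in Y$ rises from the earlier landmark to the later one, and some other such function falls. By Ramsey's theorem we may pass to a subsequence in which the same two functions work for all pairs of indices. Lemma~\ref{lem:antichain} bounds the length of this subsequence.
\end{proof}

\begin{definition}
A \emph{cut} $(A,Z)$ consists of a set $A$ of vertices and a set $Z$ of at most $t+1$ vertices that separates $A$ from its complement $\bar A$. The \emph{profile} of a vertex is its vector of distances to $Z$.
\end{definition}

For vertices $a\in A$ and $b\in\bar A$ we have
\begin{equation}
\label{eq:through}
d(a,b)=\min_{z\in Z}\bigl(d(a,z)+d(z,b)\bigr),
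\end{equation}
so this distance depends only on the two profiles.

\begin{corollary}
\label{cor:few}
There is a constant $c=c(t)$ such that, for every cut $(A,Z)$, every $S\subseteq A$ has a subset of at most $c$ vertices that distinguishes the same pairs within $\bar A$ as $S$ does. The same holds with $A$ and $\bar A$ exchanged.
\end{corollary}

\begin{proof}
Take a minimal subset that distinguishes the same pairs. Each of its members is its only member to distinguish some pair within $\bar A$, so Lemma~\ref{lem:beyond} applies.
\end{proof}

\subsection{Spiders}

For pairs with one vertex on each side of a cut, no such bound holds, even in trees. In a subdivided star, each leg needs its own landmark. We will see that this example is essentially the only one.

\begin{definition}
A \emph{spider} with \emph{center} $u$ and \emph{feet} $a_1,\dots,a_m$ is a family of shortest paths from $u$ to $a_1,\dots,a_m$, its \emph{legs}, each having more than $t$ edges and pairwise disjoint except for $u$. The \emph{knee} $x_i$ is the vertex of the $i$th leg at distance $t$ from $u$.
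\end{definition}

We first show that points whose distances resemble those of the leaves of a star must contain the feet of a spider.

\begin{lemma}
\label{lem:center}
For every $k\ge2$ there is an $m$ with the following property. If vertices $a_1,\dots,a_m$ and numbers $\rho_1,\dots,\rho_m\ge4\lambda$ satisfy
\[
|d(a_i,a_j)-\rho_i-\rho_j|<\lambda\qquad\text{for all }i\ne j,
\]
then $k$ of these vertices are the feet of a spider.
\end{lemma}

\begin{proof}
Fix a shortest-path tree rooted at $a_1$, and consider the root paths of $a_3,\dots,a_m$. Put $\psi=\psi_{a_1a_2}$ and $\theta=\lceil\rho_1-\rho_2\rceil-3\lambda$. For $j\ge3$ we have $\psi(a_j)>\rho_1-\rho_2-2\lambda$, and so $\psi(a_j)\ge\theta+\lambda$. On the other hand $\psi(a_1)<\lambda-\rho_1-\rho_2\le\theta$. By Lemma~\ref{lem:levels}, some vertex $y$ with $\psi(y)>\theta$ lies on at least $(m-2)/t$ of the root paths. Its depth in the tree satisfies
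\[
2d(y,a_1)\ge\psi(y)+d(a_1,a_2)>(\rho_1-\rho_2-3\lambda)+(\rho_1+\rho_2-\lambda),
\]
so it is more than $\rho_1-2\lambda$.

If a vertex $v$ lies on the root paths of two different vertices $a_i$ and $a_j$, then
\[
2d(v,a_1)\le d(a_1,a_i)+d(a_1,a_j)-d(a_i,a_j)<2\rho_1+3\lambda ,
\]
so its depth is less than $\rho_1+3\lambda/2$. Each $a_j$ has depth more than $\rho_1+3\lambda$. Thus the root paths through $y$ have all parted within $4\lambda$ levels below $y$. If there are more than $k^{4\lambda}$ of them, then some vertex $u$ has $k$ children on these paths. Choose one $a_j$ below each of these children. The tree paths from $u$ to the chosen vertices have more than $3\lambda/2>t$ edges, and they form a spider.
\end{proof}

The next two lemmas show that, seen from any one vertex, almost all legs of a spider look alike. The first of them is our only use of condition (N3).

\begin{lemma}
\label{lem:knee}
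For every spider and every vertex $v$, all but at most $t(4t+3)$ indices $i$ satisfy
\[
d(v,a_i)=d(v,x_i)+d(x_i,a_i).
\]
\end{lemma}

\begin{proof}
Let $\sigma_i$ be the part of the $i$th leg from the center $u$ to $x_i$, including both ends. For each index $i$ at which the equation fails, choose a shortest path $\pi_i$ from $v$ to $a_i$. This path avoids $\sigma_i$, since otherwise it could be rerouted along the leg through $x_i$. In particular it avoids $u$. Being a shortest path, $\pi_i$ has at most $2t+1$ vertices within distance $t$ of $u$, so it meets at most $2t+1$ of the other paths $\sigma_j$.

If more than $t(4t+3)$ indices fail, then by the fact about digraphs we can choose $t$ of them so that no chosen $\pi_i$ meets any chosen $\sigma_j$. Let $Q$ be the union, over the chosen indices, of $\pi_i$ and the part of the $i$th leg beyond $x_i$. Then $Q$ is connected and avoids all the chosen $\sigma_j$. Extending each chosen $\sigma_j$ by one edge along its leg gives a theta of order $t$ with poles $\{u\}$ and $Q$. Its paths are shortest paths, contradicting (N3).
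\end{proof}

We use the known fact that graphs of bounded treewidth are \emph{uniformly quasi-wide}~\cite[Chapter~8]{NO}. This means that for all $t$ and $r$ there is a number $h$, and for every $k$ there is an $m$, such that the following holds. Given any $m$ vertices in a graph of treewidth at most $t$, we can delete a set $H$ of at most $h$ vertices so that $k$ of the given vertices survive and are at pairwise distance more than $r$ in the remaining graph.

\begin{lemma}
\label{lem:alike}
For every $k$ there is an $m$ with the following property. Given a spider with $m$ feet and a set $Z$ of at most $t+1$ vertices, there are a set $I$ of $k$ indices and a function $F$ on the vertices of $G$ such that:
\begin{enumerate}[\quad(a)]
\item the knees $x_i$ with $i\in I$ all have the same vector of distances to $Z$;
\item for every vertex $v$ and every $i\in I$,
\[
d(v,a_i)-d(x_i,a_i)\le d(v,x_i)\le F(v);
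\]
\item for every vertex $v$, both inequalities in (b) are equalities for all but at most $4t(t+1)$ indices $i\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence whose knees lie outside a bounded set $H$ and are at pairwise distance more than $8t$ in $G-H$. We may assume that $H$ contains the center $u$. For each vertex $y$, the distance $d(y,x_i)$ differs from $d(y,u)$ by at most $t$. So we may pass to a subsequence $I$ whose knees all have the same distances to $H\cup Z$. This gives (a). The function
\[
F(v)=\min_{y\in H}\bigl(d(v,y)+d(y,x_i)\bigr)
\]
does not depend on $i\in I$, and (b) follows from the triangle inequality.

By Lemma~\ref{lem:knee}, the first inequality in (b) is strict for at most $t(4t+3)$ indices. It remains to show that the second is strict for at most $t$ indices. Suppose that it is strict for $t+1$ indices, and for each of them let $\pi_i$ be a shortest path from $v$ to $x_i$. These paths avoid $H$. Any two of them have total length more than $8t$, and their lengths differ by at most $2t$, so each has more than $3t$ edges.

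Let $\tau_i$ be the subpath formed by the last $3t$ edges of $\pi_i$. The paths $\tau_i$ are pairwise disjoint, because the knees are far apart in $G-H$. Let $Q$ be the union of the subpaths of $\pi_i$ from $v$ to the first vertex of $\tau_i$. This set is connected, and each of its vertices is at distance at least $3t$ from some knee, hence at least $2t$ from $u$. So $Q$ is at distance at least $t$ from the ball of radius $t$ around $u$. The $t+1$ disjoint paths $\tau_i$ join $Q$ to this ball, contradicting (N2).
\end{proof}

\subsection{Pairs across a separator}

Fix a cut $(A,Z)$.

\begin{definition}
A pair $(a,b)$ is \emph{crossing} if $a\in A$ and $b\in\bar A$. It is \emph{far} if $d(a,b)\ge8\lambda$, and \emph{near} otherwise. A set $S\subseteq A$ is \emph{viable} if $S\cup\bar A$ is a locating set.
\end{definition}

\begin{lemma}
\label{lem:spider}
For every $k\ge 2$ there is an $m$ with the following property. If $m$ far crossing pairs $(a_i,b_i)$ have private landmarks $s_i\in A$, then $k$ of the vertices $a_i$ are the feet of a spider.
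\end{lemma}

\begin{proof}
The set $Z$ separates the landmarks from all the vertices $b_i$. Lemma~\ref{lem:beyond}, with $w=2t+1$, therefore gives a constant $c_1$ with the following property.
\begin{quote}
$(*)$\quad If $J$ is a set of more than $c_1$ indices, then no set of at most $t$ vertices separates $\{s_j:j\in J\}$ from $\{a_j:j\in J\}$.
\end{quote}
In particular no vertex occurs more than $c_1$ times among the $a_i$, and we may assume that they are distinct.

By Ramsey's theorem and \eqref{eq:through}, we may pass to a subsequence and find $z,z'\in Z$ such that
\begin{equation}
\label{eq:routes}
d(s_j,a_i)=d(s_j,b_i)=
\begin{cases}
d(s_j,z)+\beta_i&\text{if }j<i,\\
d(s_j,z')+\beta'_i&\text{if }j>i,
\end{cases}
\end{equation}
where $\beta_i=d(z,b_i)$ and $\beta'_i=d(z',b_i)$. Put $\psi=\psi_{zz'}$. In each case of \eqref{eq:routes} the route through the other vertex is no shorter, so
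\begin{equation}
\label{eq:prefer}
\psi(s_j)\le\beta'_i-\beta_i\le\psi(s_{j'})\qquad\text{whenever }j<i<j'.
\end{equation}
Passing to a subsequence again, we may assume that the sequence $\psi(s_j)$ is strictly monotone or constant. By \eqref{eq:prefer} it is not strictly decreasing.

\emph{The increasing case is impossible.} Suppose that $\psi(s_j)$ is strictly increasing. Apply Lemma~\ref{lem:comb} to a shortest-path tree rooted at $s_1$ and the vertices $a_j$ with $j\ge\lambda+2$. We obtain an index $i$ and a set $J$ of $c_1+t+1$ other indices, all at least $\lambda+2$, such that the tree paths from the vertices $a_j$ with $j\in J$ to the root path $P$ of $a_i$ are pairwise disjoint outside $P$.

Consider the function $\omega=\psi_{a_iz'}$, and put $\theta=\omega(s_1)$. As $P$ is a shortest path from $s_1$ to $a_i$, we have $\omega\le\theta$ on $P$. By \eqref{eq:routes} and \eqref{eq:prefer},
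\[
\omega(s_j)=\psi(s_j)+\beta_i\quad\text{for }j<i,
\qquad
\omega(s_j)=\beta'_i\ge\psi(s_{i-1})+\beta_i\quad\text{for }j>i.
\]
Since $\psi$ is integer-valued and strictly increasing on the landmarks, it follows that $\omega(s_j)\ge\theta+\lambda$ for every $j\in J$.

By Lemma~\ref{lem:levels}, a set $Y$ of at most $t$ vertices, disjoint from $P$, separates these landmarks from $P$. Let $J'$ consist of the indices $j\in J$ for which the tree path from $a_j$ to $P$ avoids $Y$. Then $|J'|>c_1$, and $Y$ separates $\{s_j:j\in J'\}$ from $\{a_j:j\in J'\}$. This contradicts $(*)$.

\emph{The constant case.} Now $\psi(s_j)$ is constant. By \eqref{eq:prefer}, this constant equals $\beta'_i-\beta_i$ for every index $i$ except possibly the first and the last, which we discard. The two cases of \eqref{eq:routes} then agree, and
\[
\psi_{a_iz}(s_j)=\beta_i\qquad\text{for all }j\ne i.
\]
Fix $i$. By Lemma~\ref{lem:levels} and $(*)$, at most $c_1$ indices $j\ne i$ have $\psi_{a_iz}(a_j)\ge\beta_i+\lambda$, and at most $c_1$ have $\psi_{a_iz}(a_j)\le\beta_i-\lambda$. By the fact about digraphs we may pass to a subsequence with no such exceptions, so that
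\[
|d(a_j,a_i)-d(a_j,z)-\beta_i|<\lambda\qquad\text{for all }i\ne j.
\]
Put $\rho_i=\bigl(d(a_i,z)+\beta_i\bigr)/2$. Averaging the last inequality with the one in which $i$ and $j$ are exchanged gives $|d(a_i,a_j)-\rho_i-\rho_j|<\lambda$. Because the pairs are far, $\rho_i\ge d(a_i,b_i)/2\ge4\lambda$. Lemma~\ref{lem:center} now provides the spider.
\end{proof}

A viable set cannot ignore many legs of a spider.

\begin{lemma}
\label{lem:viable}
There is a constant $c'=c'(t)$ with the following property. If more than $c'$ far crossing pairs have private landmarks in $A$, then every viable set distinguishes at least one of these pairs.
\end{lemma}

\begin{proof}
Let $(a_i,b_i)$ be a sufficiently long sequence of such pairs, and suppose that $S\subseteq A$ distinguishes none of them. By Lemma~\ref{lem:spider} we may assume that the vertices $a_i$ are the feet of a spider, with knees $x_i$. Discard the at most $t+1$ legs that meet $Z$ somewhere from the knee to the foot. The remaining knees lie in $A$.

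Pass to the indices given by Lemma~\ref{lem:alike}, and write $\delta_i=d(x_i,a_i)$. Pass to a further subsequence in which, for each $z\in Z$, the sequence $d(z,b_i)-\delta_i$ is weakly monotone. Keep $2e+4$ indices, where $e=4t(t+1)$.

Let $s\in S$. By \eqref{eq:through},
\[
f(i):=d(s,a_i)-\delta_i=d(s,b_i)-\delta_i=\min_{z\in Z}\bigl(d(s,z)+d(z,b_i)-\delta_i\bigr).
\]
As $f$ is a minimum of monotone sequences, $f(i)\ge\min\bigl(f(j),f(j')\bigr)$ whenever $j<i<j'$. Let $i$ be one of the two middle indices, $e+2$ or $e+3$. There are more than $e$ indices on each side of $i$, so Lemma~\ref{lem:alike}(c) gives $j<i<j'$ with $f(j)=f(j')=F(s)$. Together with Lemma~\ref{lem:alike}(b) this gives
\[
F(s)\le f(i)\le d(s,x_i)\le F(s).
\]
Thus $s$ has the same distance $F(s)$ to the two middle knees. These knees lie in $A$ and have the same profile, so by \eqref{eq:through} no vertex of $\bar A$ distinguishes them either. Hence $S$ is not viable.
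\end{proof}

\subsection{The algorithm}

We can now specify what must be remembered about a partial solution.

\begin{definition}
The \emph{signature} of a set $S\subseteq A$, with respect to a cut $(A,Z)$, has three parts:
\begin{enumerate}[\quad(1)]
\item the set of pairs within $\bar A$ that $S$ does not distinguish;
\item the set of far crossing pairs that $S$ does not distinguish;
\item the set of all pairs (profile of $a$, profile of $b$), where $(a,b)$ ranges over the near crossing pairs that $S$ does not distinguish.
\end{enumerate}
\end{definition}

A signature can be computed in polynomial time directly from this definition.

\begin{lemma}
\label{lem:count}
For every cut, the number of different signatures of viable sets is at most $n^{g(t)}$, for some function $g$.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. By Corollary~\ref{cor:few}, the first part takes at most $(n+1)^c$ values.

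The second parts form a family of subsets of the at most $n^2$ far crossing pairs. Suppose that this family shatters a set of $m$ pairs, meaning that every subset of them is the set left undistinguished by some viable set. Then some viable set distinguishes none of the $m$ pairs. Moreover, for each $i$ some viable set distinguishes the $i$th pair and none of the others, and that set contains a private landmark for the $i$th pair. Lemma~\ref{lem:viable} gives $m\le c'$. By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, a family of subsets of an $N$-element set that shatters no set of $c'+1$ elements has at most $(N+1)^{c'}$ members. So the second part takes at most $(n^2+1)^{c'}$ values.

A vertex of a near crossing pair is at distance less than $8\lambda$ from some $z\in Z$. Each coordinate of its profile then differs by less than $8\lambda$ from that of $z$. Thus at most $(t+1)(16\lambda)^{t+1}$ profiles occur, and the third part takes a bounded number of values.
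\end{proof}

\begin{lemma}
\label{lem:exchange}
Let $S,S'\subseteq A$ have the same signature, and let $T\subseteq\bar A$. If $S\cup T$ is a locating set and $S'\cup T$ distinguishes all pairs within $A$, then $S'\cup T$ is a locating set.
\end{lemma}

\begin{proof}
The first two parts of the signature show that $S'\cup T$ distinguishes all pairs within $\bar A$ and all far crossing pairs. Suppose that it fails to distinguish a near crossing pair $(a',b')$. By the third part, $S$ fails to distinguish some crossing pair $(a,b)$ with the same two profiles. By \eqref{eq:through}, every $s\in S$ has $d(s,a)=d(s,b)=d(s,b')$, and every $v\in T$ has $d(v,a)=d(v,a')=d(v,b')$. So $S\cup T$ does not distinguish $a\in A$ from $b'\in\bar A$, a contradiction.
\end{proof}

\begin{theorem}
\label{thm:main}
For every fixed $t$, a locating set of minimum cost in a $t$-narrow graph can be found in polynomial time.
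\end{theorem}

\begin{proof}
Compute a tree decomposition of width at most $t$~\cite{Bodlaender}, and root it. For each vertex $v$, attach a new leaf with bag $\{v\}$ to some node whose bag contains $v$. Duplicate nodes to make the tree binary. For each node, let $A$ be the set of vertices whose new leaves lie in its subtree, and let $Z$ be its bag. Then $(A,Z)$ is a cut. We ignore the nodes for which $A$ is empty.

Say that a family $\mathcal F$ of subsets of $A$ \emph{represents} $A$ if it has the following property: whenever $S\subseteq A$ and $T\subseteq\bar A$ are such that $S\cup T$ is a locating set, some $S'\in\mathcal F$ costs no more than $S$ and makes $S'\cup T$ a locating set. We compute such a family at each node, working from the leaves upward.

The family $\{\emptyset,\{v\}\}$ represents $\{v\}$. If $\mathcal F_1$ and $\mathcal F_2$ represent disjoint sets $A_1$ and $A_2$, then the family of all unions $S_1\cup S_2$, with $S_1\in\mathcal F_1$ and $S_2\in\mathcal F_2$, represents $A_1\cup A_2$. To see this, replace first the part of a locating set in $A_1$ and then its part in $A_2$.

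After forming such a family $\mathcal F$ for a cut $(A,Z)$, we prune it as follows. For each set $T_0\subseteq\bar A$ of at most $c$ vertices, consider the sets $S\in\mathcal F$ for which $S\cup T_0$ distinguishes all pairs within $A$. Group these sets by signature, and keep one cheapest set from each group.

Every set that we keep is viable, since a pair containing a vertex of $\bar A$ is distinguished by that vertex. By Lemma~\ref{lem:count}, we keep at most $(n+1)^c\,n^{g(t)}$ sets. To see that they still represent $A$, let $S\in\mathcal F$ and $T\subseteq\bar A$ be such that $S\cup T$ is a locating set. By Corollary~\ref{cor:few}, some $T_0\subseteq T$ with at most $c$ vertices distinguishes the same pairs within $A$ as $T$ does. Then $S$ belongs to one of the groups for $T_0$. Let $S'$ be the set kept from that group. It costs no more than $S$, it has the same signature, and $S'\cup T_0$ distinguishes all pairs within $A$. By Lemma~\ref{lem:exchange}, $S'\cup T$ is a locating set.

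At the root, $A$ is the whole vertex set, so its family contains a locating set of minimum cost. We return a cheapest locating set in this family. There are $O(n)$ nodes, and the work at each node is polynomial because the pruned families have polynomial size.
\end{proof}

\begin{corollary}
\label{cor:theta}
For every fixed $t$, the weighted metric dimension can be computed in polynomial time on graphs with no $\Theta_t$ minor. In particular this holds for $K_{2,t}$-minor-free graphs, for outerplanar graphs, and for graphs of bounded cyclomatic number, max leaf number, or tree-depth. It also holds for graphs of bounded treewidth and diameter, and for graphs of bounded tree-length and degree.
\end{corollary}

\begin{proof}
The first and last statements follow from Lemma~\ref{lem:classes} and Theorem~\ref{thm:main}. The graph $K_{2,t}$ is a minor of $\Theta_t$, and outerplanar graphs have no $K_{2,3}$ minor. Cyclomatic number, max leaf number, and tree-depth do not increase under taking connected minors, and each of them is unbounded on the theta graphs.
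\end{proof}

\begin{corollary}
Let $H$ be a complete multipartite graph. If $H$ has no $K_4$ minor, then the weighted metric dimension can be computed in polynomial time on $H$-minor-free graphs. Otherwise even the unweighted problem is $\mathsf{NP}$-hard on them. In particular, the problem is polynomial on $K_{s,t}$-minor-free graphs when $\min(s,t)\le2$, and $\mathsf{NP}$-hard when $\min(s,t)\ge3$.
\end{corollary}

\begin{proof}
The graphs $K_4$, $K_{3,3}$, and $K_{1,2,2}$ have $K_4$ minors. A complete multipartite graph that contains none of them is a subgraph of some $K_{1,1,k}$, which is a minor of $\Theta_{k+1}$. So Corollary~\ref{cor:theta} applies to it. If $H$ has a $K_4$ minor, then all graphs of treewidth two are $H$-minor-free, and the problem is $\mathsf{NP}$-hard on these~\cite{Benoit}.
\end{proof}

\section{Conclusions}

Although bounded treewidth does not make the metric dimension tractable, excluding a theta graph does, even when the vertices have costs. The exponent of our algorithm comes from repeated uses of Ramsey's theorem and is far too large for practical use. The algorithm itself only compares signatures, so better bounds in Corollary~\ref{cor:few} and Lemma~\ref{lem:viable} would translate directly into a better running time. Can the exponent be made polynomial in $t$?

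It also remains to classify all minor-closed classes. Every hard class contains all theta graphs, but we have not shown the converse, and we expect that the parallel paths must carry some additional structure before the problem becomes hard. Which minor-closed classes are minimal among the hard ones?

\end{document}
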